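\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{A short proof of Dymarz's conjugation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dymarz proved that a uniform group of quasisimilarities of $\R^n$ with a diagonal homogeneous metric is conjugate to a group of almost similarities if it acts cocompactly on distinct pairs. We give a short proof that uses no derivatives and no quasiconformal theory. A compactness argument turns invariant pseudometrics into norms, and the Mazur--Ulam theorem then gives the conclusion.
\end{abstract}

\section{Introduction}

A \emph{quasisimilarity} of a space with a distance $D$ is a bijection $f$ such that
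$$K_1D(x,y)\le D(f(x),f(y))\le K_2D(x,y)$$
for some $K_1,K_2>0$ and all $x,y$. It is a \emph{similarity} if we can take $K_1=K_2$. A group of quasisimilarities is \emph{uniform} if one bound on $K_2/K_1$ serves for all of its elements.

Our space is $\R^n=V_1\oplus\cdots\oplus V_r$, where each $V_i=\R^{n_i}$ carries the Euclidean norm and
$$D(x,y)=\max_i |x_i-y_i|^{1/\alpha_i},\qquad 0<\alpha_1<\cdots<\alpha_r.$$
Its quasisimilarities form the group $QSim_D(\R^n)$. An \emph{almost translation} is a quasisimilarity whose $i$th coordinate has the form $x_i+B_i(x_{i+1},\ldots,x_r)$ for every $i$, with $B_r$ constant. The compositions of a similarity with an almost translation are the \emph{almost similarities}, and they form the group $ASim_D(\R^n)$. We give a new proof of the main theorem of \cite{D}.

\begin{thm}[Dymarz]\label{main}
Suppose that $\G\subset QSim_D(\R^n)$ is a uniform group whose action on the space of distinct pairs of points of $\R^n$ is cocompact. Then
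$$F\G F^{-1}\subset ASim_D(\R^n)$$
for some $F\in QSim_D(\R^n)$.
\end{thm}

\noindent The statement in \cite{D} also assumes that $\G$ is separable. We have no need for this.

\medskip
\noindent{\bf Geometry.} The space $(\R^n,D)$ is the punctured boundary of a negatively curved solvable Lie group $\R\ltimes\R^n$. In \cite{D}, Theorem \ref{main} is combined with work of Eskin--Fisher--Whyte \cite{EFW} and Peng \cite{P} to obtain quasi-isometric rigidity for lattices in certain unimodular groups $\R\ltimes_M\R^n$. We do not revisit that application, and we work only on the boundary.

\medskip
\noindent{\bf Conformal structures.} Dymarz argues by induction on $r$. Her base case comes from Tukia's theorem on quasiconformal groups \cite{T} and from a theorem of Farb--Mosher on the line \cite{FM}. The induction step differentiates the group along $V_1$ and treats $n_1=1$ and $n_1>1$ separately. In the second case it builds an invariant measurable conformal structure from circumcenters, zooms in at a point of approximate continuity, and applies convergence theorems for quasiconformal maps. A further step matches the stretch factors of the different leaves.

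Dymarz--Fisher--Xie \cite{DFX1} extend the conformal structure method to nilpotent groups, for fibers of dimension at least two. In \cite{DFX2} they handle a one-dimensional fiber by Day's fixed point theorem, assuming amenability. Day's theorem was used earlier by Dymarz--Xie \cite{DX} to pass from almost similarities to similarities for amenable locally compact groups. Deng--Ni \cite{DN} have since shown that the closure of $\G$ is always amenable.

The proof below treats all the $V_i$ at once, whatever their dimensions, and uses none of these results. It involves no derivatives, conformal structures or amenability. Measures appear only in one volume count.

\medskip
\noindent{\bf Proof outline.} In Section \ref{stretch} we get a stretch homomorphism $t:\G\to\R_+$ from the modular function of the closure of $\G$. In Section \ref{pseudo} a supremum over $\G$ gives pseudometrics $d_1,\ldots,d_r$ that $\G$ scales exactly. By cocompactness, any limit of translates and dilates of these pseudometrics is scaled exactly by a conjugate of $\G$.

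The main step is Proposition \ref{norms} in Section \ref{normsec}: in a minimal set of such limits, $d_i$ is given by a single norm on all cosets of $V_i$. The reason is that a line which is stretched as much as possible forces every parallel line to be stretched as much, up to a bounded error, and this error disappears far out along the line. In Section \ref{conj} the Mazur--Ulam theorem makes the conjugated group affine along each $V_i$.

\medskip
\noindent{\bf Sources of the ideas.} Obtaining the conjugating map as a limit of rescaled group elements is Tukia's idea \cite{T}. The related observation that a self-similar homogeneous space is isometric to its tangents is used by Le Donne \cite{L}. The homomorphism $t$ is known: it is the exponential of a Busemann character as in \cite{CCMT}, and \cite{DN} also relates such characters to modular functions. We include a direct construction. Lemma \ref{flag} is essentially in \cite[Section 2.3]{D} and \cite{Ty}, and the argument that the linear parts are constant is from \cite[Section 3.6]{D}. Proposition \ref{norms} does the work that one might expect of Kirchheim's metric differentiation theorem \cite{K}. Looking at maximally stretched segments is a familiar device in Lipschitz analysis \cite{Fi,BJLPS}, and the monotone limit in our proof is the one that defines a Busemann function.

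\section{Preliminaries}

\subsection{Standard facts.}\label{facts}

Besides the theorems of Arzel\`a--Ascoli and Fubini, we use the following.

\medskip
\noindent{\bf Haar measure} \cite[Chapter 2]{Fo}. A locally compact group $H$ has a left invariant Borel measure $\mu$ that is finite on compact sets and positive on nonempty open sets, and a homomorphism $\Delta:H\to\R_+$ such that $\mu(hEh^{-1})=\Delta(h)\mu(E)$ for all $h\in H$ and all Borel sets $E$.

\medskip
\noindent{\bf Minimal sets.} If a group acts by homeomorphisms on a nonempty compact space, then by Zorn's lemma there is a \emph{minimal set}: a nonempty closed invariant subset that contains no smaller one.

\medskip
\noindent{\bf Isometries of normed spaces.} A bijective isometry of a real normed space is affine. This is the Mazur--Ulam theorem; a short proof is in \cite{V}. The linear isometries of a norm on $\R^m$ form a compact group, so they preserve an inner product. Hence a single $T\in GL(m,\R)$ conjugates all of them into $O(m)$.

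\subsection{Notation.}

Replacing $D$ by $D^{\alpha_1}$ affects neither the hypothesis nor the conclusion of Theorem \ref{main}. So we assume $\alpha_1=1$, which makes $D$ a metric. Put $\|x\|=D(0,x)$ and $Q=\sum n_i\alpha_i$. A ball of radius $R$ has Lebesgue measure $\omega R^Q$ for a constant $\omega>0$. We write $f_i$ for the $i$th coordinate of a map $f$. Convergence of maps always means uniform convergence on compact sets.

\medskip
\noindent{\bf Translations and dilations.} Let $S$ be the group of similarities
$$x\mapsto p+(\tau^{\alpha_1}x_1,\ldots,\tau^{\alpha_r}x_r),\qquad p\in\R^n,\ \tau>0.$$
Fix a point $e$ with $\|e\|=1$, and for any map $f$ set $\lambda(f)=D(f(0),f(e))$. For the map just displayed, $\lambda=\tau$.

\medskip
\noindent{\bf Compact families.} From now on $\G$ is as in Theorem \ref{main}. Choose $K\ge1$ so that $\G$ lies in the set $\F$ of all bijections $f$ of $\R^n$ with
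$$\frac{D(f(x),f(y))}{D(x,y)}\le K\,\frac{D(f(x'),f(y'))}{D(x',y')}\qquad\text{whenever } x\ne y,\ x'\ne y'.$$
The set $\F$ is closed in the homeomorphism group of $\R^n$, and it is preserved by composition with elements of $S$. For $f,g\in\F$ we have
\begin{equation}\label{basic}
K^{-1}\le\frac{D(f(x),f(y))}{\lambda(f)D(x,y)}\le K,\qquad
K^{-1}\le\frac{\lambda(fg)}{\lambda(f)\lambda(g)}\le K.
\end{equation}
For $a\ge1$ let
$$\F_a=\{f\in\F \mid a^{-1}\le\lambda(f)\le a,\ \|f(0)\|\le a\}.$$
The maps in $\F_a$ are $Ka$-bilipschitz. Applying Arzel\`a--Ascoli to them and to their inverses shows that $\F_a$ is compact.

\subsection{Two lemmas.}

\begin{lemma}\label{cocompact}
There is an $a\ge1$ such that each $s\in S$ can be written as $s=gf$ with $g\in\G$ and $f\in\F_a$.
\end{lemma}

\begin{proof}
Let $P$ be a compact set of distinct pairs whose $\G$-translates cover all distinct pairs. Choose $a$ so that $\|x\|\le a$ and $a^{-1}\le D(x,y)\le a$ for all $(x,y)\in P$. If $g^{-1}$ moves the pair $(s(0),s(e))$ into $P$, then $g^{-1}s\in\F_a$.
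\end{proof}

\begin{lemma}\label{flag}
If $\rho$ is a pseudometric on $\R^n$ and $\rho\le CD^{\alpha_i}$ for some $C$, then $\rho(x,y)$ depends only on the coordinates of $x$ and $y$ of index at least $i$. In particular, if $f\in QSim_D(\R^n)$, then $f_i(x)$ depends only on $x_i,\ldots,x_r$.
\end{lemma}

\begin{proof}
Let $v\in V_j$ with $j<i$. Cutting the segment from $x$ to $x+v$ into $k$ equal pieces gives $\rho(x,x+v)\le kC|v/k|^{\alpha_i/\alpha_j}$, which tends to $0$ as $k\to\infty$. So $\rho(x,x+v)=0$, and the first assertion follows from the triangle inequality. For the second, take $\rho(x,y)=|f_i(x)-f_i(y)|$.
\end{proof}

\section{Proving Theorem \ref{main}}

\subsection{The stretch homomorphism.}\label{stretch}

By (\ref{basic}), $\lambda$ is multiplicative up to a bounded factor. We first correct it to a homomorphism.

\begin{prop}\label{char}
There are a homomorphism $t:\G\to\R_+$ and a constant $c\ge1$ such that $c^{-1}\lambda(g)\le t(g)\le c\lambda(g)$ for all $g\in\G$.
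\end{prop}

\begin{proof}
Let $H\subset\F$ be the closure of $\G$ in the homeomorphism group of $\R^n$. The sets
$$U_b(p,R)=\{g\in H\mid b^{-1}\le\lambda(g)\le b,\ D(g(0),p)\le R\}$$
are compact, and $U_2(0,1)$ is a neighborhood of the identity. So $H$ is a second countable locally compact group. Let $\mu$ and $\Delta$ be as in Section \ref{facts}, and put $t=\Delta^{1/Q}$. Take $a$ from Lemma \ref{cocompact} and set $L=Ka$.

\medskip
\noindent{\bf Claim:} For each $b\ge2La$ there is a $C_b$ such that
$$C_b^{-1}R^Q\le\mu(U_b(0,R))\le C_bR^Q\qquad\text{for all } R\ge2b.$$

Write the translation by $p$ as $g_pf$ with $g_p\in\G$ and $f\in\F_a$. Then $g_p$ is $L$-bilipschitz and $\|g_p^{-1}(p)\|\le a$. Therefore
$$g_pU_2(0,1)\subset U_b(p,b)\subset g_pU_{Lb}(0,2Lb),$$
and $\mu(U_b(p,b))$ lies between two positive constants independent of $p$. By Fubini's theorem,
$$\omega b^Q\,\mu(U_b(0,R-b))\le\int_{\|p\|\le R}\mu(U_b(p,b))\,dp\le\omega b^Q\,\mu(U_b(0,R+b))$$
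for $R\ge b$. The integral is comparable to $R^Q$, which proves the claim.

\medskip
Now fix $b=2La$, and let $h\in H$ and $g\in U_b(0,R)$. By (\ref{basic}), the ratio $\lambda(hgh^{-1})/\lambda(g)$ lies in $[K^{-3},K^3]$, and
$$\|hgh^{-1}(0)\|\le\|h(0)\|+K\lambda(h)\bigl(R+Kb\,\|h^{-1}(0)\|\bigr).$$
So once $R$ is large enough in terms of $h$,
$$hU_b(0,R)h^{-1}\subset U_{K^3b}(0,2K\lambda(h)R).$$
Taking measures and using the claim, we get $t(h)\le c_0\lambda(h)$ with $c_0$ independent of $h$. The same bound for $h^{-1}$, together with $\lambda(h)\lambda(h^{-1})\le K$, gives $t(h)\ge\lambda(h)/(c_0K)$.
\end{proof}

\subsection{Invariant pseudometrics.}\label{pseudo}

Put $C=(Kc)^{\alpha_r}$. Let $X$ be the set of tuples $d=(d_1,\ldots,d_r)$ of pseudometrics on $\R^n$ such that
\begin{equation}\label{bounds}
|x_i-y_i|\le d_i(x,y)\le CD(x,y)^{\alpha_i}
\end{equation}
for all $i,x,y$. The upper bound and the triangle inequality make these functions equicontinuous, so $X$ is compact and metrizable. The group $S$ acts on $X$ on the right, by the homeomorphisms
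$$(s^*d)_i(x,y)=\lambda(s)^{-\alpha_i}d_i(s(x),s(y)).$$
Define
$$d^0_i(x,y)=\sup_{g\in\G}\ t(g)^{-\alpha_i}|g_i(x)-g_i(y)|.$$
Then $d^0\in X$: the lower bound comes from the identity element, and the upper bound from (\ref{basic}) and Proposition \ref{char}. Since $t$ is a homomorphism,
\begin{equation}\label{scale}
d^0_i(g(x),g(y))=t(g)^{\alpha_i}d^0_i(x,y)\qquad\text{for all } g\in\G.
\end{equation}

\begin{lemma}\label{zoom}
Let $d$ belong to the closure of the $S$-orbit of $d^0$. Then there is an $f\in QSim_D(\R^n)$ such that, for every $g\in\G$, the map $h=f^{-1}gf$ satisfies
$$d_i(h(x),h(y))=t(g)^{\alpha_i}d_i(x,y)\qquad\text{for all } i,x,y.$$
\end{lemma}

\begin{proof}
Suppose $s_k^*d^0\to d$, and write $s_k=g^{(k)}f^{(k)}$ as in Lemma \ref{cocompact}. By (\ref{scale}),
$$(s_k^*d^0)_i(x,y)=\theta_k^{\alpha_i}\,d^0_i(f^{(k)}(x),f^{(k)}(y)),\qquad \theta_k=t(g^{(k)})/\lambda(s_k).$$
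By (\ref{basic}) and Proposition \ref{char}, $\theta_k$ lies in $[(cKa)^{-1},cKa]$. Along a subsequence, $\theta_k\to\theta>0$ and $f^{(k)}\to f\in\F_a$. Hence $d_i(x,y)=\theta^{\alpha_i}d^0_i(f(x),f(y))$, and the lemma follows from (\ref{scale}).
\end{proof}

\subsection{Minimal sets and norms.}\label{normsec}

The next proposition does not involve $\G$.

\begin{prop}\label{norms}
Let $Y\subset X$ be a minimal set for the action of $S$. Then each $V_i$ has a norm $N_i$ such that
$$d_i(x,x+v)=N_i(v)\qquad\text{for all } d\in Y,\ x\in\R^n,\ v\in V_i.$$
\end{prop}

\begin{proof}
Fix $i$ and $v\in V_i$, and define $N_i(v)=\max_{d\in Y}d_i(0,v)$. Since $Y$ is invariant under translations and dilations,
\begin{equation}\label{max}
\max_{d\in Y}d_i(x,x+uv)=uN_i(v)\qquad\text{for all } x\in\R^n,\ u\ge0.
\end{equation}
Thus for $d\in Y$ and real numbers $u\le w$, the \emph{defect}
$$E_d(x;u,w)=(w-u)N_i(v)-d_i(x+uv,x+wv)$$
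is nonnegative. We will show that it is always zero. The triangle inequality and (\ref{bounds}) give
\begin{align}
E_d(x;u,w)&\ge E_d(x;u,u')+E_d(x;u',w)\qquad(u\le u'\le w),\label{super}\\
E_d(x;u,w)&\le E_d(0;u,w)+2C\|x\|^{\alpha_i}.\label{parallel}
\end{align}

\noindent{\bf One ray.} By (\ref{max}), for each positive integer $k$ some element of $Y$ has $E(0;0,k)=0$. By (\ref{super}), it has $E(0;0,w)=0$ for $0\le w\le k$. A subsequential limit $d\in Y$ of these elements satisfies $E_d(0;0,w)=0$ for all $w\ge0$.

\medskip
\noindent{\bf All parallel lines.} For this $d$ and any $x$, the function $w\mapsto E_d(x;0,w)$ is nondecreasing by (\ref{super}) and bounded by (\ref{parallel}). So it has a finite limit as $w\to\infty$. Let $s_k$ be the translation by $kv$. For fixed $u\le w$ and large $k$, (\ref{super}) gives
$$E_{s_k^*d}(x;u,w)=E_d(x;u+k,w+k)\le E_d(x;0,w+k)-E_d(x;0,u+k).$$
The right side tends to $0$. Hence any subsequential limit of $s_k^*d$ is an element of $Y$ whose defect vanishes identically.

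\medskip
\noindent{\bf All of $Y$.} The elements of $Y$ whose defect vanishes identically form a closed set, and we have just seen that it is nonempty. It is $S$-invariant, because
$$E_{s^*d}(x;u,w)=\kappa^{-1}E_d(s(x);\kappa u,\kappa w),\qquad \kappa=\lambda(s)^{\alpha_i}.$$
By minimality it is all of $Y$.

\medskip
Taking $u=0$ and $w=1$, we get $d_i(x,x+v)=N_i(v)$ for all $d\in Y$ and all $x$. This holds for every $v\in V_i$, so $N_i$ is symmetric and subadditive. It is positively homogeneous by (\ref{max}), and $N_i(v)\ge|v|$ by (\ref{bounds}). So $N_i$ is a norm.
\end{proof}

\subsection{Conjugating the group.}\label{conj}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a minimal set inside the closure of the $S$-orbit of $d^0$, and let $d$ be one of its elements. Let $f$ and $N_1,\ldots,N_r$ be given by Lemma \ref{zoom} and Proposition \ref{norms}. Take $g\in\G$, and put $h=f^{-1}gf$ and $t=t(g)$.

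Fix $i$ and call $z=(x_{i+1},\ldots,x_r)$ the \emph{tail} of $x$; it is empty if $i=r$. We apply Lemma \ref{flag} to $h$, $h^{-1}$ and $d_i$. The maps $h^{\pm1}$ send points with equal tails to points with equal tails, and we can write $h_i(x)=h_{i,z}(x_i)$. The map $h_{i,z}:V_i\to V_i$ is a bijection, since its inverse is $(h^{-1})_{i,z'}$, where $z'$ is the tail of $h(x)$. Finally, $d_i(x,y)=N_i(x_i-y_i)$ whenever $x$ and $y$ have the same tail. So Lemma \ref{zoom} says that
$$N_i\bigl(h_{i,z}(x_i)-h_{i,z}(y_i)\bigr)=t^{\alpha_i}N_i(x_i-y_i).$$
By the Mazur--Ulam theorem,
$$h_{i,z}(x_i)=t^{\alpha_i}A_{i,z}\bigl(x_i+B_i(z)\bigr),$$
where $A_{i,z}$ is a linear isometry of $N_i$ and $B_i(z)\in V_i$. Since $h$ is Lipschitz for $D$, for any two tails $z,\tilde z$ the affine map $h_{i,z}-h_{i,\tilde z}$ is bounded on $V_i$. Its linear part is therefore zero, and $A_{i,z}=A_i$ is independent of $z$.

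For each $i$ choose $T_i\in GL(V_i)$ conjugating all linear isometries of $N_i$ into $O(n_i)$. The map $T=T_1\oplus\cdots\oplus T_r$ is bilipschitz for $D$, so $F=Tf^{-1}$ is a quasisimilarity, and it does not depend on $g$. The $i$th coordinate of $FgF^{-1}=ThT^{-1}$ has the form
$$t^{\alpha_i}O_i\bigl(x_i+\tilde B_i(x_{i+1},\ldots,x_r)\bigr),\qquad O_i=T_iA_iT_i^{-1}\in O(n_i).$$
The map $\sigma(x)=(t^{\alpha_1}O_1x_1,\ldots,t^{\alpha_r}O_rx_r)$ is a similarity, and $\sigma^{-1}FgF^{-1}$ is a quasisimilarity with coordinates $x_i+\tilde B_i(x_{i+1},\ldots,x_r)$, that is, an almost translation. Hence $FgF^{-1}\in ASim_D(\R^n)$.
\end{proof}

\end{document}
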